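\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
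\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mm}{\mathrm{mmse}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Recovering Moments from Information:\\ The MMSE Conjecture for Light Tails, up to a Finite-Dimensional Family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Wu, Shamai, and Verd\'u conjectured that the minimum mean-square error (MMSE) in a Gaussian channel, as a function of the signal-to-noise ratio, determines the input law up to shift and reflection. The conjecture was recently disproved using heavy-tailed inputs. We prove that among inputs with $\BE[\exp(|X|^{1+\varepsilon})]<\infty$ for some $\varepsilon>0,$ it can fail at most on a finite-dimensional family: the cumulant-generating function of every counterexample solves one fixed algebraic differential equation. Thus, the nonvanishing of a single polynomial in finitely many moments guarantees that an input is identified within this class. More generally, outside a finite-dimensional family depending only on $k,$ the MMSE curves of any $k$ such inputs that differ by more than shifts and reflections are linearly independent. The proof turns a linear relation between MMSE curves into algebraic identities at the complex zeros of the moment-generating functions, and uses them to build an auxiliary function with more zeros than Jensen's formula allows. Whether the exceptional family contains a counterexample is left open.
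\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The information that a Gaussian channel carries about a random variable (RV) $X$ is encoded in the curve
\begin{equation}
\mm(X,t):=\BE\left[\left(X-\BE[X\mid \sqrt{t}X+Z]\right)^2\right],\qquad t\ge 0,
\end{equation}
where $Z$ is standard normal and independent of $X,$ and $t$ is the signal-to-noise ratio (SNR). By the I-MMSE relation~\cite{GSV}, knowing this curve is the same as knowing $I(X;\sqrt{t}X+Z)$ for all $t,$ or the entropy of $X$ along the heat flow. Alghamdi and Calmon~\cite{AC} showed how to compute the curve from the moments of $X$ when $X$ has a moment-generating function (MGF). This paper concerns the opposite direction.

Call $X$ and $\widetilde X$ \emph{congruent} if $\widetilde X$ has the law of $b+X$ or $b-X$ for some $b\in\BR.$ Congruent inputs have the same curve, and the \emph{MMSE conjecture}~\cite[Conjecture 1]{GWSV} asserts the converse. Lara Benitez~\cite{LB} recently gave a counterexample whose high moments are infinite. He lists as open whether the conjecture holds when all moments are finite, and even whether it holds for bounded inputs. We show that it holds outside a finite-dimensional family in the class
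\begin{equation}
\SL:=\left\{X ~;~ \BE\left[\exp\left(|X|^{1+\varepsilon}\right)\right]<\infty \text{ for some }\varepsilon>0\right\},
\end{equation}
which contains all sub-Gaussian RVs and reaches almost to exponential tails.

\subsection{Overview of Main Results}

Write $M_X(z):=\BE[e^{zX}]$ and $K_X:=\log M_X.$ A function of $t\ge0$ is \emph{flat} if it is $O(t^p)$ as $t\to0^+$ for every $p.$

\begin{theorem}\label{main}
There are an integer $n_0\ge2$ and a nonzero polynomial $P\in\BZ[T_2,\cdots,T_{n_0}]$ with the following property. If $X,\widetilde X\in\SL$ and $\mm(X,\cdot)-\mm(\widetilde X,\cdot)$ is flat, then either $X$ and $\widetilde X$ are congruent, or
\begin{equation}\label{ode}
P\left(K_X''(z),\cdots,K_X^{(n_0)}(z)\right)=0\quad\text{for every }z\in\BR.
\end{equation}
\end{theorem}

The polynomial $P$ depends neither on the inputs nor on their tail exponents. Setting $z=0$ gives a test on finitely many cumulants $\kappa_j:=K_X^{(j)}(0)$: if
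\begin{equation}
P(\kappa_2,\cdots,\kappa_{n_0})\neq0,
\end{equation}
then the low-SNR expansion of the MMSE determines $X$ within $\SL,$ up to congruence. The full equation~\eqref{ode} says much more. However large $N$ is, the vectors $(\kappa_2,\cdots,\kappa_N)$ of all counterexamples in $\SL$ lie in an algebraic set of dimension at most $n_0-2$ (Corollary~\ref{criteria}).

Theorem~\ref{main} is the case of two inputs in the following result.

\begin{theorem}\label{indep}
For every $k\ge1$ there is a nonzero polynomial $P_k\in\BZ[T_2,T_3,\cdots]$ with the following property. Suppose $X_1,\cdots,X_l\in\SL$ are pairwise incongruent, $l\le k,$ and
\begin{equation}
c_1\,\mm(X_1,\cdot)+\cdots+c_l\,\mm(X_l,\cdot)
\end{equation}
is flat for some nonzero reals $c_1,\cdots,c_l.$ Then $P_k(K_{X_j}'',K_{X_j}''',\cdots)$ vanishes identically for every $j.$
\end{theorem}

As a consequence, the total MMSE of independent parallel channels determines each of their inputs, with finite-dimensional exceptions (Corollary~\ref{parallel}). We also obtain the conjecture within $\SL$ for every input whose MGF satisfies no algebraic differential equation, and for Weibull inputs of all but finitely many shapes $\alpha>1.$

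The proof has three steps. First, a linear relation between MMSE curves yields infinitely many polynomial identities among the Laurent coefficients of the functions $M_{X_j}'/M_{X_j}$ at each complex zero. Second, if these functions do not all solve a fixed differential equation, then at a typical zero the identities remove a positive proportion of the free Laurent coefficients. Third, a dimension count produces a nonzero differential polynomial in these functions whose zeros outnumber its poles. This contradicts Jensen's formula.

We do not settle the conjecture on all of $\SL.$ The proof does not compute $P,$ and we do not know whether any solution of~\eqref{ode} is a counterexample. In particular, Theorem~\ref{main} does not by itself decide the case of a specific elementary law such as the uniform law.

\subsection{Related Literature}

Ledoux~\cite{Ledoux} expressed the derivatives of the MMSE through cumulants, and proved the conjecture among moment-determinate laws with non-negative cumulants. Mansanarez, Poly, and Swan~\cite{MPS} treated symmetric laws under further conditions on all the cumulants. Lara Benitez~\cite{LB} identifies finitely supported laws among compactly supported ones.

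We rely on~\cite[Section 1.5]{LB} for the following recent work. Koide and Badalov each proved the conjecture for two finitely supported laws. Koide also treated some classes of Gaussian mixtures, and sub-Gaussian pairs in which both laws are symmetric or one MGF has only imaginary zeros. Yamana treated Poisson, gamma, and negative binomial laws, which lie outside $\SL.$ All of these results concern parametric families, or assume symmetry, or constrain all cumulants or all zeros. The sufficient condition in Theorem~\ref{main} is an open condition on finitely many moments.

The role of the zeros of the MGF was found by Zhang~\cite{Zhang}, who proved that the MMSE of a non-Gaussian sub-Gaussian input is not analytic at zero SNR. We use his integral representation and his splitting of multiple zeros along Hermite roots. The passage from equal expansions to vanishing residues is due to Koide and Badalov, and the derivation through a primitive is from~\cite[Lemma 7.2]{LB}. Our first step adapts that derivation to $\SL,$ where the series involved may diverge.

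The second and third steps are the main contribution. Constructing an auxiliary polynomial by counting dimensions goes back to Siegel's work on transcendence, and pairing it with the logarithmic derivative lemma is in the spirit of jet differentials~\cite{GG}. Laurent expansions at poles are also used to classify meromorphic solutions of a given differential equation~\cite{ELN}. Here, no equation is given in advance.

\subsection{Paper Organization}

The identities at the zeros are stated in Section~\ref{seczeros}. Section~\ref{sectyp} defines a typical zero, and Section~\ref{secdef} shows that the identities there are not redundant. The main theorems are proved in Section~\ref{secaux} and applied in Section~\ref{secapp}. Supporting proofs are in the appendices.

\subsection{Notation}

We set $\BN=\{0,1,\cdots\}.$ Formal power series and Laurent series over a ring $R$ are denoted by $R[[w]]$ and $R((w)).$ The order of a meromorphic function $f$ at $a$ is $\ord_af,$ which is negative at a pole. The Hermite polynomials are given by $\He_0=1$ and $\He_{m+1}(v)=v\He_m(v)-\He_m'(v),$ and they satisfy $\He_m'=m\He_{m-1}.$ Their roots are real and simple, and the largest root of $\He_m$ increases strictly with $m.$

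An element of a differential field extending $\BQ(z)$ is \emph{differentially algebraic} if it and its derivatives are algebraically dependent over $\BQ(z).$ In that case they generate a field of finite transcendence degree. We use differential transcendence bases as in~\cite[Chapter II]{Kolchin}.

\subsection{Assumptions}

All inputs belong to $\SL.$ By Young's inequality, their MGFs are entire functions of finite order. We use the following classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An MGF that is entire of finite order and has finitely many zeros is a polynomial times $e^{Q},$ where $Q$ is a polynomial of degree at most $2$ (Marcinkiewicz; see~\cite[Theorem A]{Lukacs}).
\item\label{F2} If $M$ is entire of finite order, then the mean of $\log^+|M^{(j)}/M|$ over $|z|=\rho$ is $O(\log\rho)$ for every $j$~\cite{Hayman}.
\item\label{F3} In the ring $\BK[\partial]$ of linear differential operators over a differential field $\BK,$ two nonzero right ideals have nonzero intersection~\cite{Ore}.
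\item\label{F4} Take $f$ variables of each weight $1,2,\cdots,$ and let $p_f(W)$ count the monomials of weight at most $W.$ Then $\log p_f(W)\sim\pi\sqrt{2fW/3}$ as $W\to\infty,$ as follows from the asymptotics of the partition function~\cite{HR}.
\end{enumerate}

\section{Identities at the Zeros of the MGFs}\label{seczeros}

It is convenient to symmetrize the hypothesis of Theorem~\ref{indep}.

\begin{definition}
A \emph{relation of size $r$} is a list $(X_1,c_1),\cdots,(X_r,c_r)$ such that:
\begin{enumerate}[label=(\roman*)]
\item the $X_i\in\SL$ are centered and have distinct laws, and the $c_i$ are nonzero reals;
\item replacing every $X_i$ by $-X_i$ permutes the list, up to equality in law;
\item $\sum_ic_i\,\mm(X_i,\cdot)$ is flat.
\end{enumerate}
We write $M_i:=M_{X_i}$ and $u_i:=M_i'/M_i.$
\end{definition}

Given inputs as in Theorem~\ref{indep}, center them, and replace each asymmetric $(X_j,c_j)$ by the two pairs $(\pm X_j,c_j/2).$ This gives a relation of size at most $2k,$ in which any of the inputs can be listed first. Since polynomials for different sizes can be multiplied, Theorems~\ref{main} and~\ref{indep} follow from the next statement.

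\begin{theorem}\label{core}
For every $r\ge1$ there is a nonzero $P\in\BQ[T_2,T_3,\cdots]$ such that $P(u_1',u_1'',\cdots)=0$ in every relation of size $r.$
\end{theorem}

\subsection{The Local Series}

Let $a,h,m,x_1,x_2,\cdots$ be indeterminates. Define polynomials $A_k$ in $(h,m)$ by
\begin{equation}\label{rec}
A_0=0,\qquad A_1=-1,\qquad A_{k+1}=hA_k-(m+k)A_{k-1}\quad(k\ge1).
\end{equation}
Let $\calE$ be the linear map that acts termwise on series in $(w,\tau)$ by
\begin{equation}
\calE[w^k\tau^j]:=A_k\tau^{j+k},\qquad k\ge0.
\end{equation}
Set
\begin{equation}
U(w):=\exp\left(\sum_{n\ge1}\frac{x_nw^{n+1}}{n+1}\right),\qquad U(w)e^{-\chi w}=\sum_{k\ge0}e_k(\chi)w^k,
\end{equation}
so that $e_0=1$ and $e_1=-\chi.$ The equation
\begin{equation}\label{chi}
\calE\left[Ue^{-\chi w}\right]=0
\end{equation}
reads $\chi=-\sum_{k\ge2}e_k(\chi)A_k\tau^{k-1}.$ It has a unique solution $\chi=\chi(\tau)$ among power series in $\tau,$ and $\chi(0)=0.$ With this $\chi,$ we define
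\begin{equation}\label{G}
g:=-\tau^{-1}\calE\left[wUe^{-\chi w}\right]=-\sum_{k\ge0}e_k(\chi)A_{k+1}\tau^k,\qquad G:=e^{-a\chi}g.
\end{equation}
Both $g$ and $G$ are $1+O(\tau).$ The series $\chi$ describes the motion of a zero of the MGF under the heat flow, and $G$ is a residue at the moving zero.

\begin{example}
For $m=1$ and $h=0,$ which is the case of a simple zero, $G=1+(ax_2-\frac32x_1)\tau^2+O(\tau^4).$
\end{example}

We give $x_n$ \emph{weight} $n$ and the other indeterminates weight $0.$ A power series with polynomial coefficients is \emph{tame} if its $n$-th coefficient has weight at most $n$ and total degree $O(n+1).$

\begin{lemma}\label{tame}
The series $\chi$ and $G$ are tame.
\end{lemma}
\begin{proof}
Let $R_c$ be the ring of series whose $n$-th coefficient has weight at most $n$ and degree at most $cn.$ For $k\ge1,$ the polynomial $e_k$ has degree at most $k$ and weight at most $k-1,$ and $\deg A_k\le k-1.$ Iterating the fixed-point equation for $\chi$ shows that $\chi\in R_4.$ Then $g\in R_4$ and $a\chi\in R_5,$ so $G\in R_5.$
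\end{proof}

\subsection{The Residue Identity}

Fix a relation and a point $a\in\BC.$ Let $m_i:=\ord_aM_i\in\BN,$ and expand
\begin{equation}\label{laurent}
u_i(a+w)=\frac{m_i}{w}+\sum_{n\ge0}x_{i,n}w^n.
\end{equation}
We write $U_i,\chi_i,g_i,G_i$ for the above series with $(m,x_n)$ replaced by $(m_i,x_{i,n}).$

\begin{prop}\label{residue}
Let $a$ be a zero of $M_1\cdots M_r$ and let $h\in\BR.$ There are $b_1,\cdots,b_r\in\BC,$ with $b_i\neq0$ if and only if $\He_{m_i}(h)=0,$ such that
\begin{equation}
\sum_{i=1}^rb_i\tau^{m_i}G_i=0\quad\text{in }\BC[[\tau]].
\end{equation}
\end{prop}
\begin{proof}
See Appendix~\ref{appres}.
\end{proof}

\section{Typical Zeros}\label{sectyp}

From here to the end of Section~\ref{secaux}, we assume that Theorem~\ref{core} fails for some $r.$

\subsection{A Limiting Differential Field}

Enumerate the nonzero elements of $\BQ[T_2,T_3,\cdots].$ For each $s,$ choose a relation of size $r$ in which the product of the first $s$ of them does not annihilate $u_1'.$ Let
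\begin{equation}
\bD:=\BQ[z]\left[y_i^{(n)} ~;~ 1\le i\le r,~n\in\BN\right]
\end{equation}
be the ring of differential polynomials. For $F\in\bD,$ let $F[s]$ be the meromorphic function obtained by substituting for $y_i$ the function $u_i$ of the $s$-th relation.

Since $\bD$ is countable, we may pass to a subsequence along which each $F[s]$ is either zero for all large $s$ or nonzero for all large $s.$ The polynomials of the first kind form a prime differential ideal $\fp,$ and $\fp\cap\BQ[z]=0.$

Let $H$ be the set of $i$ for which $y_i$ is not differentially algebraic modulo $\fp.$ By construction, $y_1',y_1'',\cdots$ are algebraically independent over $\BQ$ modulo $\fp,$ so $1\in H.$ Let $\bD_H\subset\bD$ consist of the polynomials that involve only indices in $H.$ We denote by $\BK$ the fraction field of $\bD_H/(\fp\cap\bD_H),$ and by $d\ge1$ its differential transcendence degree over $\BQ(z).$

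Let $\calZ_s$ be the set of zeros of $\prod_{i\in H}M_i$ in the $s$-th relation. The next lemma is the only place where the finite order of the MGFs is used.

\begin{lemma}\label{jensen}
For all large $s$ there are finitely supported probability measures $\nu_s$ on $\calZ_s,$ whose largest atoms tend to $0,$ such that
\begin{equation}
\limsup_{s\to\infty}\int\ord_aF[s]\,d\nu_s(a)\le0\qquad\text{for every }F\in\bD_H\setminus\fp.
\end{equation}
\end{lemma}
\begin{proof}
If $M_1$ has at most $p$ distinct zeros, then $u_1'=\beta-\sum_{j\le p}\mu_j(z-a_j)^{-2}$ by~\ref{F1}. All derivatives of this expression are rational in the $2p+1$ quantities $\beta,\mu_j,z-a_j.$ So it is annihilated by a nonzero polynomial that depends only on $p.$ Therefore, $|\calZ_s|\to\infty.$

All poles of $F[s]$ lie in $\calZ_s.$ If $\calZ_s$ is finite, we take $\nu_s$ uniform. By~\ref{F1}, each $u_i$ with $i\in H$ is rational and $O(|z|)$ at infinity. Hence a nonzero $F[s]$ satisfies $\sum_{a\in\calZ_s}\ord_aF[s]\le C_F,$ where $C_F$ depends only on $F.$ The integral is then at most $C_F/|\calZ_s|.$

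Suppose $\calZ_s$ is infinite. The function $F[s]$ is a polynomial in $z$ and the ratios $M_i^{(j)}/M_i,$ and it is holomorphic at $0\notin\calZ_s.$ If it is nonzero, Jensen's formula and~\ref{F2} give
\begin{equation}
\sum_{a\in\calZ_s}\ord_aF[s]\,\log^+\frac{\rho}{|a|}\le O(\log\rho)\qquad(\rho\to\infty).
\end{equation}
On the other hand, $\sum_{a\in\calZ_s}\log^+(\rho/|a|)$ grows faster than $\log\rho.$ We take $\nu_s(\{a\})$ proportional to $\log^+(\rho/|a|).$ For large enough $\rho,$ all atoms are at most $1/s,$ and so is the integral for each $F$ with $F[s]\neq0$ among the first $s$ elements of a fixed enumeration of $\bD_H.$
\end{proof}

\subsection{The Limiting Law of the Local Data}

To each $a\in\calZ_s$ we attach the numbers $m_i$ and $x_{i,n}$ in~\eqref{laurent}, the integer $m:=\max_{i\in H}m_i\ge1,$ the largest root $h$ of $\He_m,$ and the numbers $b_i$ from Proposition~\ref{residue}. By the choice of $h,$ we have $b_i=0$ whenever $m_i<m.$

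Using the same letters as indeterminates, define the countable ring
\begin{equation}
\bA:=\BQ\left[a,h,m,m_i,b_i,x_{i,n} ~;~ 1\le i\le r,~n\in\BN\right].
\end{equation}
Here $x_{i,n}$ has weight $n$ and all other variables have weight $0.$ The polynomials that vanish on the data of a point of $\calZ_s$ form a prime ideal of $\bA.$ The set of all primes is closed in $\{0,1\}^{\bA},$ so it is compact and metrizable. Along a subsequence, the images of the $\nu_s$ converge weakly to a probability measure $\nu$ on this set.

For a prime $\fq,$ let $\BF=\BF_{\fq}$ be the fraction field of $\bA/\fq.$ The substitution
\begin{equation}\label{subst}
z\mapsto a+w,\qquad y_i\mapsto\frac{m_i}{w}+\sum_{n\ge0}x_{i,n}w^n
\end{equation}
defines differential homomorphisms $\bD\to\bA((w))\to\BF((w)).$ We let $\ord_{\fq}F\in\BZ\cup\{\infty\}$ be the order of the image of $F.$

A statement about the vanishing or nonvanishing of finitely many elements of $\bA$ defines a set of primes that is open and closed. If it holds throughout $\calZ_s$ for all large $s,$ then it holds on the support of $\nu.$ Hence, for $\fq$ in that support, the following are true over $\BF.$
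\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every element of $\fp$ maps to $0,$ and $m+k\neq0$ for every $k\in\BN.$
\item\label{T2} The set $H_0:=\{i\in H ~;~ m_i=m\}$ is nonempty. For $i\in H,$ we have $b_i\neq0$ if and only if $i\in H_0.$
\item\label{T3} We have $\sum_{i}b_i\tau^{m_i-m}G_i=0,$ where the sum is over those $i$ for which $m_i-m\in\BN.$
\end{enumerate}
For~\ref{T3}, note that the coefficient of $\tau^n$ involves only the indices with $m_i-m\in\{0,\cdots,n\}.$

\begin{definition}
A prime $\fq$ in the support of $\nu$ is \emph{typical} if the kernel of $\bD_H\to\BF((w))$ is exactly $\fp\cap\bD_H,$ so that $\BK$ embeds in $\BF((w)),$ and if the constant $a$ is not in the image of $\BK.$
\end{definition}

\begin{lemma}\label{typical}
Almost every prime under $\nu$ is typical, and
\begin{equation}\label{avg}
\int\ord_{\fq}F\,d\nu(\fq)\le0\qquad\text{for every }F\in\bD_H\setminus\fp.
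\end{equation}
\end{lemma}
\begin{proof}
The function $\min(\ord_{\fq}F,T)$ is continuous in $\fq$ and has a lower bound independent of $T\in\BN.$ So~\eqref{avg} follows from Lemma~\ref{jensen} and monotone convergence. In particular, $\ord_{\fq}F<\infty$ almost surely. As $\bD_H$ is countable, the condition on the kernel holds almost surely.

Suppose that $F_1/F_2\in\BK$ maps to $a$ at a prime that satisfies the kernel condition. Then $(F_1/F_2)'=0$ in $\BK,$ so $F_1[s]/F_2[s]$ is a constant $\gamma_s$ for large $s.$ For $T\in\BZ,$ consider the open and closed set of primes at which $\ord F_2=T$ and $\ord(F_1-aF_2)>T.$ The only point of $\calZ_s$ that can belong to it is $a=\gamma_s.$ Since the atoms of $\nu_s$ tend to $0,$ this set is $\nu$-null. There are countably many triples $(F_1,F_2,T),$ and the lemma follows.
\end{proof}

\section{The Identities Are Not Redundant}\label{secdef}

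The differential equations in $\fp$ leave about $d$ free Laurent coefficients per order. Conceivably, they might already imply the identities in~\ref{T3}. We show that they do not: at a typical zero, the number of free coefficients per order is strictly less than $d.$

Fix a prime $\fq.$ For $\xi=(\xi_i)\in\BF[[w]]^r,$ where $\xi_i=\sum_n\xi_{i,n}w^n,$ define the derivation $\delta_\xi:\bA\to\BF$ by
\begin{equation}
\delta_\xi C:=\sum_{i,n}\frac{\partial C}{\partial x_{i,n}}\,\xi_{i,n}.
\end{equation}
It acts on series coefficientwise. For a finite list $\calL$ of tame series over $\bA,$ let $V_{\fq}(\calL;n,B)$ be the space of all $\xi$ whose entries lie in the span of $w^n,\cdots,w^{n+B-1}$ and for which $\delta_\xi$ kills all coefficients of index less than $n+B$ in all series of $\calL.$

\begin{definition}
For $\theta>0$ and $c\in\BN,$ let $\Sigma(\calL,\theta,c)$ be the set of primes $\fq$ that contain every coefficient of every series in $\calL$ and satisfy
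\begin{equation}
\dim V_{\fq}(\calL;n,B)\le\theta B+c\qquad\text{for all }n\ge c,~B\ge1.
\end{equation}
\end{definition}

This set is closed, since each dimension is determined by the vanishing of finitely many minors.

\begin{prop}\label{deficient}
The typical primes are covered by countably many sets $\Sigma(\calL,\theta,c)$ with $0<\theta<d.$
\end{prop}

The rest of this section proves the proposition. We fix a typical $\fq$ and an index $i_0\in H_0,$ and we regard $\BK$ as a subfield of $\BF((w)).$

\subsection{The Differential Equations}

Give $y_i^{(n)}$ weight $n+1.$ If $F\in\bD$ has weight at most $W,$ then~\eqref{subst} sends $w^WF$ to a tame series in $\bA[[w]].$

Choose $J\subset H$ containing $i_0$ such that $\{y_l\}_{l\in J}$ is a differential transcendence basis of $\BK.$ Thus $|J|=d.$ For each $j\notin J,$ choose a nonzero $F_j\in\bD$ that maps to $0$ in $\BF((w))$ and involves only the indices in $J\cup\{j\}$ if $j\in H,$ or only the index $j$ if $j\notin H.$ Such polynomials exist by~\ref{T1}. We take $F_j$ of least degree in $y_j$ and its derivatives. This degree is positive, and minimality implies that the operator
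\begin{equation}
\calA_j:=\sum_n\frac{\partial F_j}{\partial y_j^{(n)}}\,\partial_w^n\in\BF((w))[\partial_w]
\end{equation}
is nonzero. Let $W_j$ be the weight of $F_j,$ and let $\calL_0$ be the list of the series $w^{W_j}F_j.$

\begin{lemma}\label{odebound}
There is a constant $c_0$ such that $\dim V_{\fq}(\calL_0;n,B)\le dB+c_0$ for all $n$ and $B.$
\end{lemma}
\begin{proof}
It suffices to bound the dimension of the subspace on which $\xi_l=0$ for all $l\in J.$ There, each $\xi_j$ satisfies $w^{W_j}\calA_j\xi_j=O(w^{n+B}).$ We can write
\begin{equation}
w^{W_j}\calA_jw^N=p_j(N)w^{N+\sigma_j}+O(w^{N+\sigma_j+1})
\end{equation}
with $\sigma_j\in\BN$ and a nonzero polynomial $p_j.$ So the order of a nonzero $\xi_j$ is either a root of $p_j$ or lies in $[n+B-\sigma_j,n+B).$ The dimension of a space of polynomials equals the number of orders that its nonzero elements attain. Thus $c_0=\sum_j(\deg p_j+\sigma_j)$ works.
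\end{proof}

We next construct many solutions of the linearized equations.

\begin{lemma}\label{probe}
There are $\calQ_1,\cdots,\calQ_r\in\BK[\partial_w],$ with $\calQ_{i_0}\neq0$ and $\calQ_i=0$ for $i\notin H,$ such that the vectors
\begin{equation}
\xi^N:=\left(\partial_w\calQ_iw^N\right)_{1\le i\le r}
\end{equation}
satisfy $\delta_{\xi^N}F_j=0$ for all $j\notin J$ and all large $N.$
\end{lemma}
\begin{proof}
Set $\calQ_i=0$ for $i\notin H$ and for $i\in J\setminus\{i_0\}.$ For $j\in H\setminus J,$ let $\calB_j$ be defined like $\calA_j,$ but with partial derivatives with respect to $y_{i_0}^{(n)}.$ Both operators have coefficients in $\BK,$ and we need
\begin{equation}
\calA_j\partial_w\calQ_j+\calB_j\partial_w\calQ_{i_0}=0.
\end{equation}
By~\ref{F3}, the operators $\calQ_{i_0}$ for which this equation has a solution $\calQ_j$ form a nonzero right ideal. By~\ref{F3} again, these finitely many ideals have a nonzero common element.
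\end{proof}

There is a constant $c_1$ such that every entry of $\xi^N$ is divisible by $w^{N-c_1}.$

\subsection{Linearizing the Identities}

For $i\in H_0$ we have $m_i=m$ in $\BF,$ so these indices share one map $\calE.$ Let $\calO:=\BF[[w,\tau]][w^{-1},\tau^{-1}].$ The recurrence~\eqref{rec} is equivalent to the integration-by-parts rule
\begin{equation}\label{ibp}
\calE[\nabla f]=0,\qquad\nabla:=\partial_w+\frac{w-h\tau}{\tau^2}+\frac mw,
\end{equation}
valid for every $f\in\calO$ containing only positive powers of $w.$ For an operator $\calR=\sum_{j\le n}r_j(w)\partial_w^j$ over $\BF((w)),$ set $\calR^*f:=\sum_j(-\nabla)^j(r_jf).$ For each $f\in\calO$ and all large $N,$ rule~\eqref{ibp} gives
\begin{equation}\label{adj}
\calE\left[f\,\calR w^N\right]=\calE\left[w^N\calR^*f\right].
\end{equation}
Further, if $f=\tau^p(f_0(w)+O(\tau)),$ then
\begin{equation}\label{lead}
\calR^*f=\tau^{p-2n}\left((-w)^nr_n(w)f_0(w)+O(\tau)\right).
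\end{equation}
In particular, $\calR^*f\neq0$ when $\calR$ and $f$ are nonzero. We need two elementary facts.

\begin{lemma}\label{expo}
Let $\psi_1,\cdots,\psi_p\in\tau\BF[[\tau]]$ be distinct. Suppose each $\rho_i$ is a finite sum of products of an element of $\BF((w))$ and an element of $\BF((\tau)).$ If $\sum_i\rho_ie^{-\psi_iw}=0,$ then every $\rho_i$ is zero.
\end{lemma}

\begin{lemma}\label{window}
No two consecutive $A_k$ vanish in $\BF.$ Further, for every nonzero $S\in\calO$ there are integers $\sigma$ and $\ell\ge2$ such that, for large $N,$
\begin{equation}
\calE\left[w^NS\right]=s_N\tau^{N+\sigma}+O(\tau^{N+\sigma+1}),
\end{equation}
and any $\ell$ consecutive large indices include one with $s_N\neq0.$
\end{lemma}

Both lemmas are proved in Appendix~\ref{appalg}. The next lemma is where we use that the laws in a relation are distinct.

\begin{lemma}\label{key}
There are a tame series $C\in\bA[[\tau]]$ with coefficients in $\fq,$ and a nonzero $S\in\calO,$ such that
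\begin{equation}
\delta_{\xi^N}C=\calE\left[w^NS\right]\qquad\text{for all large }N.
\end{equation}
The series $C$ is of the form $\chi_i-\chi_j,$ or of the form $\sum_{i\in I}b_i\tau^{n_i}G_i$ with $I\subset\{1,\cdots,r\}$ and $n_i\in\BN.$
\end{lemma}
\begin{proof}
Series of both forms are tame by Lemma~\ref{tame}. Write $\delta=\delta_{\xi^N}$ and $\calR_i:=U_i\calQ_i,$ so that $\delta U_i=\calR_iw^N$ for large $N.$ For $i\in H_0,$ differentiating~\eqref{chi} and~\eqref{G} gives
\begin{align}
\delta\chi_i&=-\frac{1}{\tau g_i}\,\calE\left[e^{-\chi_iw}\,\delta U_i\right],\label{dchi}\\
\delta G_i&=e^{-a\chi_i}\,\calE\left[\left(\alpha_i-\frac w\tau\right)e^{-\chi_iw}\,\delta U_i\right],\label{dG}
\end{align}
where $\alpha_i:=a/\tau-\calE[w^2U_ie^{-\chi_iw}]/(\tau^2g_i)\in\BF((\tau)).$

\emph{Case 1: $\chi_j\neq\chi_{i_0}$ over $\BF$ for every $j\in H_0\setminus\{i_0\}.$} Let $C$ be the series in~\ref{T3}. Indices outside $H_0$ do not contribute to $\delta C,$ because for them either $b_i=0$ or $\xi^N_i=0.$ By~\eqref{adj} and~\eqref{dG}, we may take
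\begin{equation}
S=\sum_{i\in H_0}b_ie^{-a\chi_i}\,\calR_i^*\left[\left(\alpha_i-\frac w\tau\right)e^{-\chi_iw}\right]=\sum_{i\in H_0}\rho_ie^{-\chi_iw},
\end{equation}
with $\rho_i$ as in Lemma~\ref{expo}. We have $\rho_{i_0}\neq0$ by~\eqref{lead} and~\ref{T2}. After grouping equal exponents, Lemma~\ref{expo} shows that $S\neq0.$

\emph{Case 2: $\chi_j=\chi_{i_0}$ over $\BF$ for some $j\in H_0\setminus\{i_0\}.$} Write $i=i_0,$ denote the common series by $\chi,$ and let $C=\chi_i-\chi_j.$ By~\eqref{adj} and~\eqref{dchi}, we may take
\begin{equation}
S=-\frac1\tau\left(\frac{\calR_i^*e^{-\chi w}}{g_i}-\frac{\calR_j^*e^{-\chi w}}{g_j}\right).
\end{equation}
Suppose $S=0.$ Then $\calR_j\neq0,$ and with $\omega:=g_i/g_j=1+O(\tau)$ we have
\begin{equation}\label{omega}
(\calR_i-\calR_j)^*e^{-\chi w}=(\omega-1)\,\calR_j^*e^{-\chi w}.
\end{equation}

Assume first that $\omega\neq1,$ and compare leading terms in~\eqref{omega} using~\eqref{lead}. The order of $\calR_i-\calR_j$ is smaller than that of $\calR_j$ by some $p\ge1,$ and the ratio of their leading coefficients is $\gamma w^p$ with $\gamma\in\BF\setminus\{0\}.$ In particular, $\calR_i$ and $\calR_j$ have the same order and leading coefficient, so $U_i/U_j\in\BK.$ Hence $U_j^{-1}\calR_i$ and $U_j^{-1}\calR_j$ both have coefficients in $\BK,$ and therefore $\gamma w^p\in\BK.$ Its logarithmic derivative $p/w$ then lies in $\BK,$ and so does $a=z-w.$ This contradicts typicality.

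So $\omega=1,$ i.e., $g_i=g_j.$ By~\eqref{chi} and~\eqref{G},
\begin{equation}
\calE\left[(U_i-U_j)e^{-\chi w}\right]=\calE\left[w(U_i-U_j)e^{-\chi w}\right]=0.
\end{equation}
If $U_i-U_j$ had finite order $k,$ the lowest terms would give $A_k=A_{k+1}=0,$ contradicting Lemma~\ref{window}. Thus $U_i=U_j.$ Since also $m_i=m_j,$ the element $y_i'-y_j'$ maps to $0,$ so it lies in $\fp$ by typicality. Then $u_i'=u_j'$ in the $s$-th relation for large $s.$ The inputs are centered, so $M_i=M_j,$ which contradicts the definition of a relation. Hence $S\neq0.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{deficient}]
Take $C$ and $S$ from Lemma~\ref{key}, and $\sigma$ and $\ell$ from Lemma~\ref{window}. Let $n$ be large and $B\ge1.$ For $N\ge n+c_1,$ truncate $\xi^N$ modulo $w^{n+B}.$ By tameness, this does not change the action of $\delta_{\xi^N}$ on coefficients of index less than $n+B.$ So the truncation lies in $V_{\fq}(\calL_0;n,B)$ by Lemma~\ref{probe}, and the linear map
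\begin{equation}
\xi\mapsto\delta_\xi C \bmod\tau^{n+B}
\end{equation}
sends it to $s_N\tau^{N+\sigma}+\cdots.$ The images for which $s_N\neq0$ and $N+\sigma<n+B$ have distinct orders. Hence this map has rank at least $(B-c_1-\sigma)/\ell-1$ on $V_{\fq}(\calL_0;n,B).$

Its kernel is $V_{\fq}(\calL;n,B),$ where $\calL$ is $\calL_0$ with $C$ appended. By Lemma~\ref{odebound}, $\fq\in\Sigma(\calL,d-1/\ell,c)$ for some $c\in\BN.$ As $\fq$ varies, only countably many triples $(\calL,\ell,c)$ can occur.
\end{proof}

\section{An Auxiliary Function and the Proof of Theorem~\ref{core}}\label{secaux}

The next lemma converts the bound on free coefficients into a count of linear conditions. Let $\bA_W$ be the space of elements of $\bA$ whose weight and total degree are both at most $W.$

\begin{lemma}\label{count}
Suppose $\Sigma=\Sigma(\calL,\theta,c)$ is nonempty, and let $I_\Sigma$ be the intersection of its primes. Then, as $W\to\infty,$
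\begin{equation}
\log\dim_{\BQ}\frac{\bA_W}{\bA_W\cap I_\Sigma}\le\left(\pi\sqrt{2\theta/3}+o(1)\right)\sqrt W.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{appcount}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
By Lemma~\ref{typical} and Proposition~\ref{deficient}, countably many nonempty sets $\Sigma_l=\Sigma(\calL_l,\theta_l,c_l)$ with $\theta_l<d$ cover $\nu$-almost every prime. Number them so that $\nu(\Sigma_0)>0,$ and choose $\beta>0$ with $(1+\beta)\theta_0<d.$ Then choose $L$ so that the complement of $\Sigma_0\cup\cdots\cup\Sigma_L$ has measure $\epsilon<\beta\,\nu(\Sigma_0).$ Set $\lambda_0=1+\beta$ and $\lambda_1=\cdots=\lambda_L=1.$

Fix a differential transcendence basis $\{y_j\}_{j\in J}$ of $\BK.$ Consider the polynomials $F$ over $\BQ,$ of weight at most $W,$ in the variables $y_j^{(n)}$ with $j\in J$ and $n\in\BN.$ They form a space of dimension $p_d(W),$ and no nonzero one lies in $\fp.$ Under~\eqref{subst},
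\begin{equation}
w^WF=\sum_{n\ge0}C_n(F)\,w^n,
\end{equation}
where $C_n(F)\in\bA$ is linear in $F,$ has weight at most $n,$ and has degree at most $W.$ We require that
\begin{equation}\label{conds}
C_n(F)\in I_{\Sigma_l}\qquad\text{for all }0\le l\le L\text{ and }n\le\lambda_lW.
\end{equation}
By Lemma~\ref{count}, this imposes at most $\exp((\pi\sqrt{2\theta'/3}+o(1))\sqrt W)$ linear conditions, where $\theta':=\max_{l\le L}\lambda_l\theta_l<d.$ By~\ref{F4}, there is a nonzero solution $F$ once $W$ is large.

By~\eqref{conds}, $\ord_{\fq}F\ge\beta W$ on $\Sigma_0,$ and $\ord_{\fq}F\ge0$ on $\Sigma_1\cup\cdots\cup\Sigma_L.$ Also, $\ord_{\fq}F\ge-W$ everywhere. Hence
\begin{equation}
\int\ord_{\fq}F\,d\nu(\fq)\ge\left(\beta\,\nu(\Sigma_0)-\epsilon\right)W>0,
\end{equation}
which contradicts~\eqref{avg}. This proves Theorem~\ref{core}, and with it Theorems~\ref{main} and~\ref{indep}.
\end{proof}

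\section{Application: Identifying Channel Inputs}\label{secapp}

Call $X\in\SL$ \emph{identifiable} if it is congruent to every $\widetilde X\in\SL$ for which $\mm(X,\cdot)-\mm(\widetilde X,\cdot)$ is flat. This property is unchanged by injective affine transformations of $X.$

\subsection{Criteria in Terms of Moments}

\begin{corollary}\label{criteria}
Let $P$ and $n_0$ be as in Theorem~\ref{main}, and let $X\in\SL.$
\begin{enumerate}[label=(\roman*)]
\item\label{c1} If $P(\kappa_2,\cdots,\kappa_{n_0})\neq0,$ then $X$ is identifiable.
\item\label{c2} If $M_X$ satisfies no algebraic differential equation, then $X$ is identifiable.
\item\label{c3} For every $N\ge2,$ the vectors $(\kappa_2,\cdots,\kappa_N)$ of all non-identifiable inputs lie in an algebraic set, defined over $\BQ,$ of dimension at most $n_0-2.$
\end{enumerate}
\end{corollary}
\begin{proof}
For~\ref{c1}, set $z=0$ in~\eqref{ode}. For~\ref{c2}, clearing denominators in~\eqref{ode} gives a nontrivial algebraic differential equation for $M_X.$

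For~\ref{c3}, let $R_0=P,$ and let $R_{j+1}$ be the derivative of $R_j$ with respect to its variable of highest index. This sequence ends at a nonzero constant. If~\eqref{ode} holds, then for some $j$ the polynomial $R_j$ vanishes identically along $(K_X'',K_X''',\cdots)$ while $R_{j+1}$ does not. Let $T_q$ be the highest variable of $R_j.$ Wherever $R_{j+1}\neq0,$ repeated differentiation of $R_j=0$ expresses all derivatives of $K_X$ of order above $q$ as fixed rational functions of $K_X'',\cdots,K_X^{(q)}.$ These last $q-1$ quantities satisfy $R_j=0.$ So, for a dense set of $z,$ the vector $(K_X''(z),\cdots,K_X^{(N)}(z))$ lies in an algebraic set of dimension at most $q-2$ that depends only on $j$ and $N.$ By continuity, this also holds at $z=0.$
\end{proof}

\begin{remark}
Moment vectors of finitely supported laws fill a set with nonempty interior, so some such law passes test~\ref{c1}. Mix it with any law in $\SL.$ The value of $P$ is then a nonzero polynomial in the mixing weight, so all but finitely many of the mixtures are identifiable.
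\end{remark}

Although $P$ is not known explicitly, the criteria can be checked for concrete families. Both examples below include asymmetric inputs that are not sub-Gaussian.

\begin{example}
Weibull inputs of all but finitely many shapes $\alpha>1$ are identifiable. At unit scale their moments are $\BE[X^p]=\Gamma(1+p\beta),$ where $\beta=1/\alpha.$ Let $p_1,\cdots,p_{n_0}$ be distinct primes. By~\ref{c3}, with one more dimension for the mean, the moments of these orders of all non-identifiable inputs satisfy one nontrivial polynomial equation $R=0.$ As $\beta\to\infty,$ Stirling's formula gives
\begin{equation}
\log\prod_j\Gamma(1+p_j\beta)^{k_j}=\beta(\log\beta-1)\sum_jk_jp_j+\beta\sum_jk_jp_j\log p_j+O(\log\beta).
\end{equation}
The last sum determines the exponents $k_j,$ so one monomial of $R$ dominates. Hence $\beta\mapsto R(\Gamma(1+p_1\beta),\cdots,\Gamma(1+p_{n_0}\beta))$ is not identically zero. It is analytic on a neighborhood of $[0,\infty),$ so it has finitely many zeros in $[0,1].$
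\end{example}

\begin{example}
Suppose $X\in\SL$ is discrete with atoms $x_1<x_2<\cdots\to\infty$ that span an infinite-dimensional space over $\BQ.$ Ostrowski~\cite{Ostrowski} proved that the exponents of a convergent Dirichlet series satisfying an algebraic differential equation span a finite-dimensional space. Applying this to $M_X(-z),$ we see from~\ref{c2} that $X$ is identifiable. One instance is $X=Y^{2/3}$ for a geometric RV $Y.$
\end{example}

\subsection{Parallel Channels}

\begin{corollary}\label{parallel}
Let $\boldsymbol X$ and $\widetilde{\boldsymbol X}$ be random vectors in $\BR^k,$ each with independent coordinates in $\SL.$ Suppose they have the same total MMSE in standard Gaussian noise at every SNR, and that $P_{2k}(K_{X_j}'',K_{X_j}''',\cdots)$ is not identically zero for any $j.$ Then the laws of $\boldsymbol X$ and $\widetilde{\boldsymbol X}$ agree up to a translation and a signed permutation of the coordinates.
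\end{corollary}
\begin{proof}
By independence, $\sum_j\mm(X_j,\cdot)-\sum_j\mm(\widetilde X_j,\cdot)=0.$ Group the terms by congruence class. By Theorem~\ref{indep}, the class of each $X_j$ has total coefficient $0.$ So it occurs equally often among the coordinates of the two vectors.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{residue}: The Residue Identity}\label{appres}

\subsection{The Low-SNR Expansion}

Set $\Phi_i(z,t):=\BE[e^{zX_i-tX_i^2/2}],$ and let $\varphi_t$ be the centered Gaussian density of variance $t.$ The observation $Y=tX_i+\sqrt tZ$ has density $\varphi_t\Phi_i(\cdot,t),$ and $\BE[X_i\mid Y=z]=\partial_z\Phi_i/\Phi_i.$ Therefore,
\begin{equation}
\mm(X_i,t)=\BE[X_i^2]-\int_{\BR}\varphi_t(z)\frac{(\partial_z\Phi_i)^2}{\Phi_i}\,dz.
\end{equation}
The part of the integral over $|z|>1$ is at most $\BE[X_i^21_{\{|Y|>1\}}],$ which is flat. On $[-1,1]\times[0,1],$ the function $(\partial_z\Phi_i)^2/\Phi_i$ is smooth. So the expansion of the integral at $t=0$ is obtained by integrating the Taylor series term by term.

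The Taylor series of $\Phi_i$ in $t$ is $\widehat\Phi_i=\sum_n(-t/2)^nM_i^{(2n)}(z)/n!.$ Define $f_0,f_1,\cdots$ by
\begin{equation}\label{theta}
\sum_ic_i\left(\frac{(\partial_z\widehat\Phi_i)^2}{\widehat\Phi_i}-\BE[X_i^2]\right)=\sum_{k\ge0}f_k(z)t^k.
\end{equation}
Each $f_k$ is even and meromorphic, with poles only at zeros of $M_1\cdots M_r.$ Let $f_{k,j}$ be the coefficient of $z^{2j}$ in $f_k.$ Flatness says that
\begin{equation}\label{flat}
\sum_{j+k=n}(2j-1)!!\,f_{k,j}=0\qquad\text{for every }n\in\BN.
\end{equation}

\subsection{Truncation}

Fix a small circle $\Gamma$ around $a$ whose closed disc contains neither $0$ nor another zero of $M_1\cdots M_r.$ Let $\mathcal K$ be a compact zero-free neighborhood of the union of $\Gamma$ and a path from $0$ to $\Gamma.$

Since $M_i$ is entire, Cauchy's estimates bound the $n$-th coefficients of $\widehat\Phi_i$ and $\partial_z\widehat\Phi_i$ by $C_\epsilon\epsilon^nn!$ on compact sets, for every $\epsilon>0.$ Let $\Phi_i^N$ be the truncation of $\widehat\Phi_i$ at degree $N,$ and fix $L>0.$ If $|t|\le eL/N$ and $\epsilon\le1/(2eL),$ then
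\begin{equation}\label{tail}
\sum_{n=p}^N\epsilon^nn!\,|t|^n\le2\,p!\,(\epsilon|t|)^p.
\end{equation}
Thus, in this range of complex $t,$ the function $\Phi_i^N$ has the asymptotic expansion $\widehat\Phi_i,$ uniformly in $N$ and locally uniformly in $z.$ In particular, $\Phi_i^N=M_i+O(1/N).$

Let $\Theta^N$ be the left side of~\eqref{theta} with $\Phi_i^N$ in place of $\widehat\Phi_i.$ For large $N,$ it is holomorphic and uniformly bounded for $z\in\mathcal K$ and $|t|\le eL/N.$ Its first $N+1$ Taylor coefficients in $t$ are $f_0,\cdots,f_N.$ By Cauchy's estimates, on $\mathcal K,$
\begin{equation}\label{trunc}
\left|\Theta^N-\sum_{k\le N}f_kt^k\right|\le Ce^{-N}\qquad\text{for }|t|\le L/N,
\end{equation}
and $|f_N|\le C(N/(eL))^N\le CL^{-N}N!.$ As $L$ is arbitrary, we have on $\mathcal K$ that
\begin{equation}\label{gevrey}
|f_k|\le C_\epsilon\epsilon^kk!\qquad\text{for every }\epsilon>0.
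\end{equation}

\subsection{A Primitive}

Let $(\mathcal Jf)(z):=\int_0^zvf(v)\,dv.$ For $j\ge1,$
\begin{equation}
\mathcal J^j(f_k/z)=\int_0^z\frac{((z^2-v^2)/2)^{j-1}}{(j-1)!}f_k(v)\,dv.
\end{equation}
By~\eqref{gevrey} and $(k+j)!\le2^{k+j}k!\,j!,$ the series
\begin{equation}
\Xi_k:=\sum_{j\ge1}\mathcal J^j(f_{k+j}/z)
\end{equation}
converges uniformly along paths of bounded length in $\mathcal K,$ and it obeys a bound of the form~\eqref{gevrey}. Since
\begin{equation}
\mathcal J^kz^{2j-1}=\frac{(2j-1)!!}{(2j+2k-1)!!}\,z^{2j+2k-1},
\end{equation}
equation~\eqref{flat} says that $\Xi_0=-f_0/z$ near $0.$ Also, $\Xi_k'=f_{k+1}+z\Xi_{k+1}.$ By induction, every $\Xi_k$ is a single-valued meromorphic function, and
\begin{equation}
(t\partial_z-z)\sum_{k\le N}\Xi_kt^k=\sum_{k\le N}f_kt^k+\Xi_N't^{N+1}.
\end{equation}
The last term is $O(e^{-N})$ on $\Gamma$ for $|t|\le L/N.$ After multiplication by $e^{-z^2/(2t)},$ the left side is a derivative, so its integral over $\Gamma$ vanishes. Take $L=1+\max_\Gamma|z^2-a^2|/2$ and $N=\lfloor L/|t|\rfloor.$ Using~\eqref{trunc}, we obtain
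\begin{equation}\label{contour}
\oint_\Gamma e^{-(z^2-a^2)/(2t)}\,\Theta^N(z,t)\,dz=O\left(e^{-1/|t|}\right)\qquad\text{as }t\to0\text{ in }\BC.
\end{equation}

\subsection{The Residues}

Put $t=\tau^2.$ Fix an index $i$ with $m_i\ge1,$ and omit it from the notation. By~\eqref{laurent},
\begin{equation}
M(a+w)=\sum_k\mu_kw^k=\mu_mw^me^{x_0w}U(w).
\end{equation}
By~\eqref{tail}, $\Phi^N(a+\tau v,\tau^2)$ has the asymptotic expansion $\sum_k\mu_k\tau^k\He_k(v),$ locally uniformly in $v.$ By Rouch\'e's theorem, $\Phi^N$ has exactly $m$ zeros inside $\Gamma.$ They are simple, there is one with $v$ near each root $h$ of $\He_m,$ and its asymptotic expansion is the corresponding zero of the formal series.

Fix such a root $h.$ The numbers $\He_{m+k}(h)/\He_m'(h)$ satisfy~\eqref{rec}, so they equal $A_k.$ We use the representation
\begin{equation}
\He_k(v)=\frac{1}{\mathrm i\sqrt{2\pi}}\int_{\mathrm i\BR}\eta^ke^{(\eta-v)^2/2}\,d\eta.
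\end{equation}
If $v=h+\tau(x_0+\chi)$ and $w=\tau\eta,$ then $(\eta-v)^2=(\eta-h)^2-2(x_0+\chi)w+v^2-h^2.$ Hence, as formal series,
\begin{equation}
\sum_k\mu_k\tau^k\He_k(v)=\mu_m\He_m'(h)\,\tau^me^{(v^2-h^2)/2}\,\calE\left[Ue^{-\chi w}\right].
\end{equation}
So the formal zero is given by~\eqref{chi}. The residue of $(\partial_z\Phi^N)^2/\Phi^N$ at a simple zero is $\partial_z\Phi^N,$ and $\partial_z=\tau^{-2}\partial_\chi.$ The exponential in~\eqref{contour} equals $e^{-av/\tau-v^2/2}.$ Therefore, the residue of the integrand in~\eqref{contour} coming from this zero is $e^{-ah/\tau}$ times a function with the asymptotic expansion
\begin{equation}
b\,\tau^{m-1}G,\qquad b:=c\,\mu_m\He_m'(h)\,e^{-ax_0-h^2/2}\neq0.
\end{equation}

Sum over all indices and roots, and let $\tau\to0$ along a ray on which $a/\tau$ is purely imaginary. The factors $e^{-ah/\tau}$ then oscillate in $1/|\tau|,$ with distinct real frequencies for distinct $h.$ Suppose the series $\sum_ib_i\tau^{m_i-1}G_i$ were nonzero for some $h,$ and divide~\eqref{contour} by the lowest power of $\tau$ that occurs for any $h.$ We would obtain a nonzero trigonometric sum that tends to $0$ as $1/|\tau|\to\infty.$ This is impossible, because its mean square is positive. \qed

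\section{Proofs of Section~\ref{secdef}}\label{appalg}

\subsection{Proof of Lemma~\ref{expo}}

We work in $\BF((w))((\tau)),$ where $e^{-\psi_iw}\in\BF[w][[\tau]].$ Suppose $\rho_1\neq0.$ Choose an $\BF(w)$-linear map $\BF((w))\to\BF(w)$ that is nonzero on some $\tau$-coefficient of $\rho_1.$ Apply it to every $\tau$-coefficient of the identity, and clear denominators. This gives $\sum_i\bar\rho_ie^{-\psi_iw}=0,$ where the $\bar\rho_i$ are polynomials in $w$ over $\BF((\tau))$ and $\bar\rho_1\neq0.$

For large $n,$ the operator $\prod_{i\ge2}(\partial_w+\psi_i)^n$ kills all terms but the first. It multiplies the leading coefficient of $\bar\rho_1$ by $\prod_{i\ge2}(\psi_i-\psi_1)^n\neq0,$ which is a contradiction. \qed

\subsection{Proof of Lemma~\ref{window}}

By~\ref{T1}, the recurrence~\eqref{rec} can be run backward. So two consecutive zeros would force $A_1=0,$ which is false.

Substitute $w=\tau\eta.$ Then $S=\tau^\sigma S_0(\eta)+O(\tau^{\sigma+1})$ for a nonzero Laurent polynomial $S_0.$ We have $\calE[\eta^k]=A_k$ and $s_N=\calE[\eta^NS_0],$ and rule~\eqref{ibp} becomes
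\begin{equation}\label{ibp2}
\calE\left[f'+(\eta-h+m/\eta)f\right]=0\qquad\text{for }f\in\eta\,\BF[\eta].
\end{equation}
Taking $f=\eta^NS_0^2$ with $N$ large gives
\begin{equation}
\calE\left[\eta^NS_0\cdot\left(2S_0'+\left(\eta-h+\frac{N+m}{\eta}\right)S_0\right)\right]=0.
\end{equation}
This is a linear recurrence for $(s_N)$ of order at most $\ell,$ where $\ell-2$ is the difference between the largest and smallest exponents in $S_0.$ Its top coefficient is the leading coefficient of $S_0.$ So, if $\ell$ consecutive terms with large indices vanish, then all later terms vanish.

In that case $\calE$ kills a nonzero ideal of $\BF[\eta].$ Let $q$ generate the largest ideal that it kills. Taking $f=\eta qp$ in~\eqref{ibp2} gives $\calE[\eta q'p]=0$ for every polynomial $p.$ So $q$ divides $\eta q',$ and hence $q$ is a monomial. Then $A_k=0$ for all large $k,$ contradicting the first part. \qed

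\section{Proof of Lemma~\ref{count}: Counting Linear Conditions}\label{appcount}

Fix $B\ge\max(c,1),$ and set $f:=\lceil\theta B+c\rceil.$ Constants below may depend on $B.$ For $j\ge1,$ let $\mathbf x_j$ be the vector of the $rB$ variables $x_{i,n}$ with $jB\le n<(j+1)B,$ and say that they have \emph{level} $j.$ The finitely many remaining variables of $\bA$ are called \emph{low} and have level $0.$ The level of a monomial is the sum of the levels of its factors.

Consider the coefficients with index in $[jB,(j+1)B)$ of the series in $\calL.$ They have weight less than $(j+1)B,$ hence level at most $j,$ and they have degree $O(j).$ So they form a vector
\begin{equation}
\mathbf J_j\mathbf x_j-\mathbf p_j.
\end{equation}
Here the entries of $\mathbf J_j$ involve only low variables, while $\mathbf p_j$ has level at most $j$ and involves only variables of level less than $j.$ For every $\fq\in\Sigma,$ the kernel of $\mathbf J_j$ over $\BF_{\fq}$ is $V_{\fq}(\calL;jB,B),$ which has dimension at most $f.$

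We now solve these systems simultaneously for all $\fq\in\Sigma.$ Take matrices $\mathbf S_j,\mathbf S_j',\mathbf T_j$ whose entries are new indeterminates, with $\mathbf T_j$ of size $f\times rB,$ and form the $rB\times rB$ matrix
\begin{equation}
\mathbf G_j:=\mathbf S_j\mathbf J_j+\mathbf S_j'\mathbf T_j.
\end{equation}
Extend the scalars from $\BQ$ to the field generated by all the new indeterminates. This preserves dimensions, primality of ideals, and intersections of ideals. For each $\fq\in\Sigma,$ some choice of entries in $\BF_{\fq}$ makes $\mathbf G_j$ invertible. Hence $\Delta_j:=\det\mathbf G_j$ lies in no $\fq\in\Sigma,$ so it is not a zero divisor modulo $I_\Sigma.$

Set $\mathbf z_j:=\mathbf T_j\mathbf x_j,$ and give its $f$ entries level $j.$ By Cramer's rule,
\begin{equation}\label{cramer}
\Delta_j\mathbf x_j\equiv\operatorname{adj}(\mathbf G_j)\left(\mathbf S_j\mathbf p_j+\mathbf S_j'\mathbf z_j\right)\pmod{I_\Sigma}.
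\end{equation}
The right side has level at most $j.$ Both it and $\Delta_j$ have degree $O(j)$ in the low variables.

An element of $\bA_W$ has level at most $L:=\lfloor W/B\rfloor.$ For $j=L,L-1,\cdots,1$ in turn, multiply it by $\Delta_j^L$ and eliminate $\mathbf x_j$ using~\eqref{cramer}. This is possible since each monomial has at most $L$ factors from $\mathbf x_j.$ No step raises the level, and each step raises the degree in the low variables by $O(L^2).$

Thus, multiplication by $\prod_{j\le L}\Delta_j^L,$ which is injective modulo $I_\Sigma,$ maps $\bA_W$ into the span of the following products: a monomial of degree $O(L^3)$ in the low variables, times a monomial of level at most $L$ in the entries of the $\mathbf z_j.$ Therefore,
\begin{equation}
\dim\frac{\bA_W}{\bA_W\cap I_\Sigma}\le W^{O(1)}\,p_f(L).
\end{equation}
By~\ref{F4}, the logarithm of the right side is $(\pi\sqrt{2f/(3B)}+o(1))\sqrt W.$ Since $f/B\to\theta$ as $B\to\infty,$ the lemma follows. \qed

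\end{document}
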